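\documentclass[aps,pra,twocolumn,amssymb,amsfonts,letterpaper]{revtex4}
\usepackage{amsmath}
\newcommand{\ket}[1]{\vert #1 \rangle}
\newcommand{\bra}[1]{\langle #1 \vert}
\newcommand{\av}[1]{\langle #1 \rangle}
\newcommand{\tr}{\mathop{\mathrm{tr}}\nolimits}
\newcommand{\var}{\mathrm{Var}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}
\begin{abstract}
We extend the operational interpretation of the Meyer-Wallach entanglement measure, known in the limit of vanishing noise, to locally depolarizing channels of finite strength. For any state of any number of parties, the gain in quantum Fisher information over product states is at most an explicit constant times the Meyer-Wallach entanglement. For qubits we find the best constant whenever the channel shrinks the Bloch vector by a factor $\theta\le 3/5$. Entanglement among the probes can help if and only if $\theta>1/\sqrt3$, and between $1/\sqrt3$ and $3/5$ no multipartite state improves on Bell pairs. In every dimension product states are optimal for $\theta\le1/2$, and no larger constant has this property.
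\end{abstract}

\title{Global multipartite entanglement as a resource for estimation at finite noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

%\section{Introduction}
Schr\"odinger called entanglement ``the characteristic trait of quantum mechanics''~\cite{schr}. It is also a trait that noise quickly erases, and this can be put to use: a state that is easily disturbed is a good probe of the disturbance. Boixo and Monras made the idea quantitative~\cite{bm}. They showed that the precision with which a pure state reveals the strength of a locally depolarizing channel is determined, as the noise goes to zero, by its Meyer-Wallach entanglement~\cite{mw}. Their limit is taken with the number of parties fixed, so it describes probes in which even one error is rare. In this Letter we bound the precision by the same measure at every noise strength and every size, and we find the exact noise at which entanglement between qubits stops being a resource.

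Some such crossover has long been expected. Fujiwara found that for two qubits the best probe changes from a Bell pair to a product state when the shrinking factor $\theta$ of the channel falls below $1/\sqrt3$~\cite{fuji}. Boixo and Monras saw a similar change for GHZ and W states of three qubits~\cite{bm}. More recently, Mondal, Ghosh and Sen studied pairs of qudits, found that product probes of many parties are optimal at sufficiently strong noise, and gave numerical evidence at moderate noise for a few qubits~\cite{mgs}. To our knowledge, no threshold independent of the number of parties has been established, sharp or otherwise.

The problem is much simpler when noiseless ancillas are allowed. A maximally entangled state of each probe with its own ancilla is then optimal at every noise strength~\cite{fuji,fi,frey}, and for a single qubit probe the Fisher information is a known function of its purity~\cite{fuji,naikoo}. The usual upper bounds, obtained by optimizing over Kraus representations~\cite{kraus}, remain valid in the presence of ancillas, and therefore cannot detect the crossover. King's additivity theorem~\cite{king} does single out product states, but for the output entropy. Nor is it safe to extrapolate from two parties: in the related task of locating a fault, entangled pairs of exposed qubits give no gain while five-qubit codes do~\cite{deng}.

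We first recall the figure of merit. For a family of states $\rho_\theta$, the symmetric logarithmic derivative $\Lambda$ is the Hermitian solution of $\Lambda\rho_\theta+\rho_\theta\Lambda=2\partial_\theta\rho_\theta$. It has $\tr[\rho_\theta\Lambda]=0$, and the quantum Fisher information (QFI) is
\begin{equation}\label{eq:qfi}
J=\tr[\rho_\theta\Lambda^2]=\tr[(\partial_\theta\rho_\theta)\Lambda]\;.
\end{equation}
The QFI is the largest classical Fisher information of any measurement, so $1/J$ is the smallest asymptotic variance per sample~\cite{crb}. It is convex in the family $\rho_\theta$ and additive over tensor products.

Each of $n$ parties of dimension $d$ goes through the channel
\begin{equation}
\E_\theta(\rho)=\theta\rho+(1-\theta)\,\frac{\openone}{d}\tr\rho\;,\qquad 0<\theta<1\;.
\end{equation}
The strength used in Ref.~\cite{bm} is $\epsilon=(1-\theta)/d$. There are no noiseless ancillas, and the final measurement is arbitrary. We write $J(\rho)$ for the QFI of $\rho_\theta=\E_\theta^{\otimes n}(\rho)$. The unnormalized Meyer-Wallach measure of a pure state is
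\begin{equation}
E(\psi)=\sum_j\big(1-\tr[\rho_j^2]\big)\;,
\end{equation}
where $\rho_j$ is the marginal of party $j$. For a mixed state, $E(\rho)$ is the convex roof, that is, the smallest average of $E$ over pure-state decompositions of $\rho$.

Three probes serve as benchmarks: a product state, a maximally entangled state with a noiseless ancilla, and a Bell pair with both qubits exposed. Their outputs have eigenvectors independent of $\theta$, and their QFIs per exposed party are, respectively,
\begin{align}
J_p&=\frac{d-1}{(1-\theta)[1+(d-1)\theta]}\;,\nonumber\\
J_a&=\frac{d^2-1}{(1-\theta)[1+(d^2-1)\theta]}\;,\\
J_B&=\frac{6\theta^2}{(1-\theta^2)(1+3\theta^2)}\;.\nonumber
\end{align}

%\section{The bound}
We will show that, for every $n$ and every state $\rho$,
\begin{equation}\label{eq:main}
J(\rho)\le nJ_p+\kappa\,E(\rho)\;,
\end{equation}
with the following constants.

(a) For all $d$ and $\theta$, Eq.~\eqref{eq:main} holds with
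\[
\kappa=\frac{d\,(J_a-J_p)}{d-1}\;.
\]

(b) For qubits with $1/\sqrt3\le\theta\le3/5$, it holds with
\[
\kappa=2(J_B-J_p)=\frac{2(3\theta^2-1)}{(1-\theta^2)(1+3\theta^2)}\;.
\]

(c) Let $\theta_c=1/\sqrt3$ for $d=2$ and $\theta_c=1/2$ for $d\ge3$. For $\theta\le\theta_c$, it holds with $\kappa=0$. For $\theta<\theta_c$, every entangled state has $J(\rho)<nJ_p$.

The result of Ref.~\cite{bm} reads $d(1-\theta)J(\psi)\to n(d-1)+E(\psi)$ as $\theta\to1$. The bound (a) has the same limit, so it is tight to leading order for every pure state. The bound (b) is an equality for any tensor product of Bell pairs and unentangled pure qubits. Since $E\le n/2$ for qubits, (b) and (c) solve the optimization over probes:
\begin{equation}\label{eq:opt}
\max_\rho J(\rho)=
\begin{cases}
nJ_p\,,&0<\theta\le1/\sqrt3\,,\\
nJ_B\,,&1/\sqrt3\le\theta\le3/5,\ n\text{ even}.
\end{cases}
\end{equation}
As $J_B>J_p$ for all $\theta>1/\sqrt3$, Fujiwara's two-qubit crossover is the exact threshold for every $n\ge2$.

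The proof expresses the QFI as one value of a polynomial with nonnegative coefficients. The absence of ancillas gives this polynomial a reflection symmetry, and we use the symmetry to bound the value. This is the strategy of the linear programming bounds for classical and quantum codes~\cite{lp}, with the reflection in the role of the MacWilliams identity. The polynomial is different, since it depends on the measurement as well as on the state.

Let the input $\ket\psi$ be pure for now, and let $\av{\cdot}$ denote expectation values in it. Set $R=1/\theta$. Choose a basis $e_\mu$ of the traceless Hermitian operators on one party, with $\tr[e_\mu e_\nu]=\delta_{\mu\nu}$. For every operator $g$,
\begin{equation}\label{eq:fierz}
\sum_\mu e_\mu\, g\, e_\mu=\openone\tr g-g/d\;.
\end{equation}
The output has full rank, so $\Lambda$ exists. Put $b=\E_\theta^{\otimes n}(\Lambda)$. For a set $T$ of parties and a multi-index $\mu=(\mu_j)_{j\in T}$, define
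\begin{equation}
B_{T,\mu}=\tr_T\Big[\Big(\bigotimes_{j\in T}e_{\mu_j}\Big)b\Big]\;,\quad
D_j=\sum_\mu e_\mu^{(j)}B_{j,\mu}\;.
\end{equation}
Here $B_{T,\mu}$ is a Hermitian operator on the parties outside $T$, with $B_\emptyset=b$, and $D_j$ is the part of $b$ that is traceless on party $j$. The channel is self-adjoint and multiplies a product of $k$ traceless factors by $\theta^k$. The two expressions in Eq.~\eqref{eq:qfi} thus become
\begin{equation}\label{eq:two}
J=\av{\E_\theta^{\otimes n}(\Lambda^2)}=R\sum_j\av{D_j}\;.
\end{equation}
We abbreviate $\D=\sum_j\av{D_j^2}$ and $\B=\sum_{j,\mu}\av{B_{j,\mu}^2}$.

For real $x,y,z$, let $\star$ be the bilinear product of one-party operators that has $\openone$ as its unit and satisfies
\begin{equation}\label{eq:star}
e_\mu\star e_\nu=x\,e_\mu e_\nu+y\,e_\nu e_\mu+z\,\delta_{\mu\nu}\openone\;.
\end{equation}
Extend it to $n$ parties factor by factor. The product $\E_\theta[\E_\theta^{-1}(g)\,\E_\theta^{-1}(h)]$ has this form, with
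\begin{equation}\label{eq:phys}
(x,y,z)=\big(R,\,0,\,R(R-1)/d\big)\;.
\end{equation}
At this point, therefore, $\av{b\star b}=J$.

To see the positivity, write the one-party product as
\[
g\star h=gh+\sum_{\mu,\nu}\tr[ge_\mu]\tr[he_\nu]\,K_{\mu\nu}\;,
\]
where $K=(x-1)G+yH+z$, and $G$ and $H$ are the Hermitian block matrices $G_{\mu\nu}=e_\mu e_\nu$ and $H_{\mu\nu}=e_\nu e_\mu$. Expanding the tensor product over the set $T$ of parties on which the second term is chosen gives
\begin{equation}\label{eq:wick}
\av{b\star b}=\sum_T\bra{\Psi_T}K^{\otimes T}\ket{\Psi_T}\;,
\end{equation}
with $\ket{\Psi_T}=\sum_\mu\ket\mu\otimes B_{T,\mu}\ket\psi$. From Eq.~\eqref{eq:fierz},
\[
G^2=\frac{d^2-1}{d}\,G\;,\quad HG=-\frac Gd\;,\quad H^2=1-\frac Gd\;.
\]
So $H=-1/d$ on the range of $G$, and $H$ has eigenvalues $\pm1$ on the kernel of $G$. Call the three corresponding orthogonal projectors $\Pi_u,\Pi_v,\Pi_w$. Then $dK=u\Pi_u+v\Pi_v+w\Pi_w$, where
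\begin{align}
u&=(d^2-1)(x-1)-y+dz\;,\nonumber\\
v&=d(z+y)\;,\qquad w=d(z-y)\;.
\end{align}
For qubits $G+H=1$, so $\Pi_w=0$ and $w$ is absent.

Equation~\eqref{eq:wick} now shows that
\begin{equation}
\av{b\star b}=F(u,v,w)=\sum_{k,l,m}F_{klm}\,u^kv^lw^m
\end{equation}
has coefficients $F_{klm}\ge0$. Those of total degree $|T|$ come from the vectors $\ket{\Psi_T}$. In degree one,
\begin{equation}\label{eq:first}
F_{100}=\frac{\D}{d^2-1}\;,\qquad F_{100}+F_{010}+F_{001}=\frac{\B}{d}\;.
\end{equation}
By Eq.~\eqref{eq:phys}, the QFI is $J=F(u_*,v_*,v_*)$, where
\begin{equation}
u_*=(R-1)(R+d^2-1)\;,\qquad v_*=R(R-1)\;.
\end{equation}
Keeping only the terms of degree one gives
\begin{equation}\label{eq:base}
J\ge(R-1)\,\D+\frac{R(R-1)}{d}\,\B\;.
\end{equation}

We next convert inequalities of this type into bounds in terms of entanglement. Let $\alpha>0$ and $\beta\ge0$, and suppose that $\beta=0$, or $d=2$, or $d\beta\ge\alpha$. Define
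\[
g_1=\Big(\alpha+\frac{d\beta}{d-1}\Big)^{-1},\qquad
g_2=\Big(\alpha+\frac{d\beta}{d^2-1}\Big)^{-1}.
\]
We claim that $J\ge\alpha\D+\beta\B$ implies
\begin{equation}\label{eq:convert}
J\le R^2\Big[ng_1+\frac{d\,(g_2-g_1)}{d-1}\,E(\psi)\Big]\;.
\end{equation}
It is enough to prove, for each party,
\begin{equation}\label{eq:local}
\av{D_j}^2\le\gamma_j\Big(\alpha\av{D_j^2}+\beta\sum_\mu\av{B_{j,\mu}^2}\Big)\;,
\end{equation}
with $\gamma_j=g_1+d(g_2-g_1)(1-\tr[\rho_j^2])/(d-1)$. Indeed, Eq.~\eqref{eq:two} and the Cauchy-Schwarz inequality then give $J^2\le R^2J\sum_j\gamma_j$.

For $\beta=0$, Eq.~\eqref{eq:local} is $\av{D_j}^2\le\av{D_j^2}$. For $\beta>0$, write $\varrho=\rho_j$, take real $t,t'$, and define on party $j$
\[
Z=t\varrho+t'(1-\varrho)\;,\qquad Y_\mu=t\varrho e_\mu+t'e_\mu(1-\varrho)\;.
\]
Since $Y_\mu+Y_\mu^\dagger=Ze_\mu+e_\mu Z$ and $B_{j,\mu}$ acts on the other parties,
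\[
\av{D_j}=\mathrm{Re}\,\av{(1-Z)D_j}+\mathrm{Re}\sum_\mu\av{Y_\mu^\dagger B_{j,\mu}}\;.
\]
By Cauchy-Schwarz, Eq.~\eqref{eq:local} holds with $\gamma_j$ replaced by
\[
C=\frac1\alpha\tr[\varrho(1-Z)^2]+\frac1\beta\sum_\mu\tr[\varrho Y_\mu^\dagger Y_\mu]\;.
\]
With $P=\tr[\varrho^2]$ and $Q=\tr[\varrho^3]$, Eq.~\eqref{eq:fierz} evaluates the last sum as
\begin{multline*}
t^2(P-Q/d)+2tt'\big[1-P-(P-Q)/d\big]\\
+t'^2(d-1/d)(1-2P+Q)\;.
\end{multline*}
Thus $C$ is affine in $P$ and $Q$. The coefficient of $Q$ is
\[
(t-t')^2\Big(\frac1\alpha-\frac1{d\beta}\Big)+\frac{d\,t'^2}{\beta}\;,
\]
which is nonnegative if $d\beta\ge\alpha$. In terms of the eigenvalues $\lambda_k$ of $\varrho$,
\[
P-Q-\frac{1-P}{d}=\frac1d\sum_{k<l}(\lambda_k-\lambda_l)^2(1-\lambda_k-\lambda_l)\ge0\;.
\]
Equality holds for pure states, for the maximally mixed state, and for all qubit states. Under our assumptions, $C$ is therefore at most the affine function of $P$ that interpolates between its values at a pure state and at the maximally mixed state. These values are
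\[
\frac{(1-t)^2}{\alpha}+\frac{(d-1)t^2}{d\beta}\;,\qquad
\frac{(1-\tau)^2}{\alpha}+\frac{(d^2-1)\tau^2}{d\beta}\;,
\]
where $\tau=t/d+t'(1-1/d)$. We can choose $t$ and $\tau$ independently, and the two minima are $g_1$ and $g_2$. This proves Eq.~\eqref{eq:local}.

For the coefficients in Eq.~\eqref{eq:base} we have $d\beta=R\alpha$, $R^2g_1=J_p$ and $R^2g_2=J_a$. Equation~\eqref{eq:convert} is then statement (a) for pure states.

So far nothing has excluded ancillas. Now observe that exchanging $x$ and $y$ in Eq.~\eqref{eq:star} turns $g\star h$ into $h\star g$. If this is done on \emph{every} party, $b\star b$ does not change. A noiseless ancilla would spoil the argument, because its product is fixed at $(x,y,z)=(1,0,0)$. Taking $x=(s+\zeta)/d$, $y=(s-\zeta)/d$ and $z=0$, we find that for every real $s$ the real polynomial
\begin{equation}\label{eq:even}
f_s(\zeta)=F(-a+d\zeta,\;s-\zeta,\;\zeta-s)
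\end{equation}
is even in $\zeta$, where $a=d^2-1-(d^2-2)s/d$.

This symmetry supplies real linear functionals $\ell$ on polynomials with $\ell(F)=\ell(1)=0$. For any such functional,
\begin{align}
J&=\sum_{k,l,m}c_{klm}F_{klm}\;,\label{eq:cert}\\
c_{klm}&=u_*^kv_*^{l+m}+\ell(u^kv^lw^m)\;.\nonumber
\end{align}
We will choose $\ell$ to increase $c_{100}$ while keeping every $c_{klm}$ nonnegative.

Consider first any $d$ and $R\ge2$. Take $s=1$ and $\ell(F)=v_*f_1'(0)$. With $L=l+m$,
\[
\ell(u^kv^lw^m)=(-1)^{k+m+1}\,v_*\big(kd\,a^{k-1}+La^k\big)\;.
\]
Here $a>0$, $v_*\ge2$, and
\[
a+d=d^2-1+2/d<u_*/(R-1)\le u_*\;.
\]
If $L\ge1$, then $c_{klm}\ge0$ because
\[
kd\,a^{k-1}+La^k\le L(a+d)^k\le v_*^{L-1}u_*^k\;.
\]
If $L=0$ and $k$ is odd, $\ell(u^k)$ is positive. If $L=0$ and $k\ge2$ is even, then
\[
2kd\,a^{k-1}\le(a+d)^k-(a-d)^k\le(a+d)^k\;.
\]
As $v_*/2\le(R-1)^2$, this gives
\[
|\ell(u^k)|\le(R-1)^k(a+d)^k<u_*^k\;.
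\]
All coefficients are therefore nonnegative. For $R>2$, the same estimates show that those of degree at least two are strictly positive. Finally,
\[
c_{100}=u_*+dv_*=(d^2-1)R^2/J_p\;,
\]
so Eqs.~\eqref{eq:first} and \eqref{eq:cert} give
\begin{equation}\label{eq:prod}
J\ge R^2\D/J_p\;.
\end{equation}
Equation~\eqref{eq:convert} with $\beta=0$ yields $J\le nJ_p$ for $\theta\le1/2$.

For qubits we can go further by evaluating Eq.~\eqref{eq:even} at an imaginary point, where an even real polynomial is real. We drop the index $m$, and note that $a=3-s$. Suppose that $5/3\le R\le\sqrt3$, and take
\[
\ell(F)=\frac M\eta\,\mathrm{Im}\,f_s(\ii\eta)=\frac M\eta\,\mathrm{Im}\,F(p,q)\;,
\]
where $p=-a+2\ii\eta$, $q=s-\ii\eta$, $\eta=3/5$, and
\[
s=\frac{2R^2}{R^2+2R+3}\;,\quad M=\frac{(R-1)^2(R^2+2R+3)}4\;.
\]
These values are chosen so that
\begin{equation}\label{eq:tight}
4Ma=u_*^2\;,\qquad 2Ms=v_*^2\;.
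\end{equation}
On the lowest monomials,
\begin{align*}
\ell(u)&=2M\,,&\ell(v)&=-M\,,\\
\ell(u^2)&=-4Ma\,,&\ell(v^2)&=-2Ms\,,\\
\ell(uv)&=M(a+2s)\,,&\ell(u^3)&=2M(3a^2-4\eta^2)\,.
\end{align*}
Hence $c_{20}=c_{02}=0$ and
\begin{equation}\label{eq:c1}
c_{10}=\frac{(R^2-1)(R^2+3)}2\;,\quad c_{01}=\frac{(R^2-1)(3-R^2)}4\;.
\end{equation}
Since $s$ increases with $R$, throughout the interval we have $0.6<s<0.635$ and $2.365<a<2.4$. In particular $c_{11}$ and $c_{30}$ are positive.

For the remaining monomials it suffices that the ratio
\[
r_{kl}=\frac M\eta\,\frac{|p|^k|q|^l}{u_*^kv_*^l}
\]
be less than one. We have $u_*>3.11$ and $v_*>1.11$, and the ranges of $s$ and $a$ give
\begin{gather*}
|p|^2<7.2\;,\qquad |p|<2.69\;,\qquad |q|<0.874\;,\\
\frac{|p|^2}{a}=a+\frac{1.44}{a}<3\;,\qquad\frac{|q|^2}{s}=s+\frac{0.36}{s}<1.21\;.
\end{gather*}
Using Eq.~\eqref{eq:tight} to eliminate $M$,
\begin{align*}
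r_{40}&=\frac{|p|^4}{4a\eta u_*^2}<0.94\,,&
r_{21}&=\frac{|p|^2|q|}{4a\eta v_*}<0.99\,,\\
r_{12}&=\frac{|p||q|^2}{2s\eta u_*}<0.88\,,&
r_{03}&=\frac{|q|^3}{2s\eta v_*}<0.80\,.
\end{align*}
Every remaining monomial is a multiple of $u^4$, $u^2v$, $uv^2$ or $v^3$, and $r_{kl}$ decreases in both indices because $|p|<u_*$ and $|q|<v_*$. So all the $c_{kl}$ are nonnegative.

Equations~\eqref{eq:first}, \eqref{eq:cert} and \eqref{eq:c1} now give
\begin{equation}
J\ge\frac{R^4-1}{4}\,\D+\frac{(R^2-1)(3-R^2)}{8}\,\B\;.
\end{equation}
For these coefficients $R^2g_1=J_p$ and $R^2g_2=J_B$, and Eq.~\eqref{eq:convert} is statement (b) for pure states. At $R=\sqrt3$ it reads $J\le nJ_p$.

To cover $R>\sqrt3$, let $u_0$, $v_0$ and $\ell_0$ be the values of $u_*$, $v_*$ and $\ell$ at $R=\sqrt3$, where $M=v_0$. Take $\ell=(v_*/v_0)\,\ell_0$. Then $c_{01}=0$ and $c_{10}=u_*+2v_*=3R^2/J_p$. The functions $u_*$, $v_*$ and $u_*^2/v_*=(R-1)(R+3)^2/R$ all increase strictly with $R$. It follows that, for $k+l\ge2$,
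\[
u_*^kv_*^l>(v_*/v_0)\,u_0^kv_0^l\;.
\]
Thus $c_{kl}$ exceeds $v_*/v_0$ times its value at $R=\sqrt3$, and is strictly positive. We obtain Eq.~\eqref{eq:prod} again, and with it $J\le nJ_p$.

It remains to treat equality in (c). Let $\theta<\theta_c$ and $J=nJ_p$. Then both Eq.~\eqref{eq:prod} and $J^2\le nR^2\D$ are saturated. The first condition forces all coefficients of $F$ of degree at least two to vanish, so $\ket{\Psi_T}=0$ whenever $|T|\ge2$. Expand $b$ in products of $\openone$ and the $e_\mu$. If $T$ is the support of a term of largest weight, the $B_{T,\mu}$ are multiples of the identity, not all zero, and $\ket{\Psi_T}\ne0$. Hence $b$ has no terms of weight two or more, and $D_j$ is a traceless operator on party $j$ alone.

The second condition gives $D_j\ket\psi=\chi\ket\psi$ for all $j$, with $\chi=J/(nR)>0$. Tracelessness implies
\[
\sum_\mu\av{B_{j,\mu}^2}=\tr[D_j^2]\ge\frac{d\chi^2}{d-1}\;,
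\]
with equality only if the other $d-1$ eigenvalues of $D_j$ are all $-\chi/(d-1)$. Inserting this in Eq.~\eqref{eq:base} gives $J\ge nR^2\chi^2/J_p=J$, so equality must hold. Then $\chi$ is a nondegenerate eigenvalue of each $D_j$, and $\ket\psi$ is a product state.

Mixed states follow by convexity. For any decomposition $\rho=\sum_kp_k\ket{\psi_k}\bra{\psi_k}$ we have $J(\rho)\le\sum_kp_kJ(\psi_k)$, and a decomposition that attains the convex roof gives Eq.~\eqref{eq:main}. If $\rho$ is entangled, some $\ket{\psi_k}$ is entangled, so the strict inequality in (c) carries over. This completes the proof of (a), (b) and (c).

%\section{Properties}
We turn to the sharpness of the constants. Although every entangled state loses for $\theta<\theta_c$, no negative $\kappa$ works for all $n$ in the qubit case. Take the GHZ state, which has $E=n/2$, and measure the square of $\sum_j\sigma_z^{(j)}$ at the output. The mean is $n+n(n-1)\theta^2$ and the variance is $4n^3\theta^2(1-\theta^2)+O(n^2)$. Any observable $O$ satisfies
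\begin{equation}\label{eq:snr}
J\ge\big(\partial_\theta\tr[\rho_\theta O]\big)^2/\var_\theta[O]\;,
\end{equation}
so $J\ge nJ_p-O(1)$. The constants in (b) and (c) are therefore the best ones for qubits on the whole range $0<\theta\le3/5$.

The value $1/2$ in (c) is the best threshold that is independent of the dimension. To see this, fix $\theta>1/2$, an even $n=2h$ and a prime $r$ with $n\le r\le2n$. We use the Reed-Solomon state familiar from quantum secret sharing~\cite{rs},
\[
\ket\psi\propto\sum_\phi\ket{\phi(1),\dots,\phi(n)}\;,
\]
where $\phi$ runs over the polynomials of degree less than $h$ over $\mathbb F_r$. Any $h$ parties are maximally mixed, so for $|T|\ge h$ the marginal $\rho_T$ is proportional to a projector of rank $r^{n-|T|}$. Embed each party in $\mathbb C^d$, and let $d\to\infty$ with $n$ and $r$ fixed.

The channel leaves each party intact with probability $\theta$, and otherwise replaces it by a maximally mixed state. Let $N$ be the number of intact parties. Test whether each party lies in $\mathbb C^r$, and let $T$ be the set that passes. Then test whether the state of $T$ lies in the support of $\rho_T$. Report $\hat N=|T|$ if it does, and $\hat N=|T|-1$ if it does not. The score of the outcome is the conditional mean of $(N-n\theta)/[\theta(1-\theta)]$, so
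\begin{equation}\label{eq:mse}
J\ge\frac{n\theta(1-\theta)-\delta}{\theta^2(1-\theta)^2}\;,
\end{equation}
where $\delta$ is the mean of $(\hat N-N)^2$.

If no replaced party passes the first test, then $\hat N=N$. Two or more pass with probability $O(d^{-2})$. A given party is replaced and passes with probability $(1-\theta)r/d$. If it is the only one, $\hat N-N$ is $1$ when the second test succeeds and $0$ otherwise. When $N\ge h$, that test is a projector of rank $r^{n-N-1}$ acting on a state with largest eigenvalue $r^{N-n-1}$, so it succeeds with probability at most $r^{-2}$. Hoeffding's inequality for the other $n-1$ parties bounds the probability that $N<h$. Altogether,
\[
\delta\le\frac{n(1-\theta)}{d}\Big[\frac1r+re^{-2(n-1)(\theta-1/2)^2}\Big]+O(d^{-2})\;.
\]
On the other hand, $nJ_p$ equals the right side of Eq.~\eqref{eq:mse} with $\delta=n(1-\theta)/d+O(d^{-2})$. The bracket is less than one for large $n$. For such $n$, and all sufficiently large $d$, we conclude that $J>nJ_p$.

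Two further properties concern the other end of the noise range. At $\theta=0$ the output is maximally mixed, and $J=d^n\tr[(\partial_\theta\rho_\theta)^2]$ gives
\[
J(\psi)=n(d-1)-d\,E(\psi)\;.
\]
The Meyer-Wallach measure thus fixes the QFI exactly at both ends, with opposite signs. For qubits the channel is also physical for $-1/3\le\theta<0$. There $\rho_{-\theta}=\sigma_y^{\otimes n}\rho_\theta^{\mathsf T}\sigma_y^{\otimes n}$, so $J$ is even in $\theta$ and (c) applies. The superiority of separable states in that region, seen for three qubits in Ref.~\cite{bm}, holds for every $n$ and against every entangled state.

%\section{Measuring the entanglement}
The bound can also be read as a measurement of entanglement. Suzuki observed that a QFI above the separable value detects entanglement~\cite{suzuki}. Whenever $\kappa>0$, Eqs.~\eqref{eq:main} and \eqref{eq:snr} make the test quantitative:
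\begin{equation}
E(\rho)\ge\frac1\kappa\bigg[\frac{(\partial_\theta\tr[\rho_\theta O])^2}{\var_\theta[O]}-nJ_p\bigg]\;.
\end{equation}
This holds for any observable and any mixed state. It uses one copy at a time, and it needs neither a limit of vanishing noise nor a party who holds the purification.

%\section{Conclusion}
In conclusion, the Meyer-Wallach measure limits the advantage that entanglement gives in estimating a locally depolarizing channel, at every noise strength and for any number of parties. For qubits an advantage exists exactly when $\theta>1/\sqrt3$. At that point the optimal probe jumps from a product state to a collection of Bell pairs, which remain optimal at least up to $\theta=3/5$. In any dimension there is no advantage for $\theta\le1/2$. We have not determined the best constant $\kappa$ for qubits when $3/5<\theta<1$, beyond its leading order as $\theta\to1$, or the exact threshold for a fixed $d\ge3$.

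\end{document}
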